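\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\dd{\,\mathrm d}
\newcommand\id{\mathrm{id}}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\norm[1]{\lVert #1\rVert}

\begin{document}
\title{A short proof of the two-term asymptotics of the exchange energy on symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Carvalho Corso's two-term expansion for the exchange energy of the free electron gas on strictly tessellating polytopes and lattice cells. The proof covers every Riesz exponent $0<s<n$. It also shows that the remainder is, up to a controlled error, a multiple of the lattice point discrepancy of the Fermi ball. It follows that the remainder exponent originally stated needs a correction: it is equivalent to a lattice point bound, which is false for $n=2$ and $s>2/3$. The remainder proved here is always at least as good as the one that the original argument yields. We also recover the expansion of semi-local functionals.
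\end{abstract}

\section{Introduction and main results}

Let $n\ge2$. We consider two classes of bounded open convex polytopes $\Omega\subset\R^n$, each with a group of isometries $G$ and a parameter $\eta$.
\begin{itemize}
\item[(R)] The group $G$ is generated by the reflections in the faces of $\Omega$, and $\Omega$ is \emph{strictly tessellating}: $g\Omega\cap\Omega=\emptyset$ for all $g\in G\setminus\{\id\}$. The boundary conditions are Dirichlet ($\eta=-1$) or Neumann ($\eta=1$).
\item[(P)] The set $\Omega$ is the parallelepiped spanned by a basis of a lattice, and $G$ consists of the lattice translations. The boundary conditions are periodic ($\eta=0$).
\end{itemize}
Take an orthonormal basis of eigenfunctions, $-\Delta e_j=\lambda_j^2e_j$ with $\lambda_j\ge0$. For $0<s<n$, the spectral function and the exchange energy are
\[
S_\lambda(x,y)=\sum_{\lambda_j\le\lambda}e_j(x)\overline{e_j(y)},\qquad
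E_x(\lambda)=\int_{\Omega\times\Omega}\frac{|S_\lambda(x,y)|^2}{|x-y|^s}\dd x\dd y .
\]
Write $K(z)=(2\pi)^{-n}\int_{|k|\le1}e^{ik\cdot z}\dd k$ and $z=(z',z_n)$. The expansion found by Carvalho Corso \cite{CC} is
\begin{equation}\label{eq:expansion}
E_x(\lambda)=c_{x,1}\lambda^{n+s}|\Omega|+(c_{FS}+c_{BL})\lambda^{n-1+s}|\partial\Omega|+\mathcal E(\lambda),
\end{equation}
where $\mathcal E$ is a remainder and
\begin{gather*}
c_{x,1}=\int_{\R^n}\frac{K(z)^2}{|z|^s}\dd z,\qquad
c_{FS}=-\int_{\R^n}\frac{K(z)^2|z_n|}{2|z|^s}\dd z,\\
c_{BL}=\int_{\R^n}\int_{|z_n|}^\infty\frac{\eta^2K(z',w)^2+2\eta K(z',w)K(z)}{2|z|^s}\dd w\dd z .
\end{gather*}
Our aim is a short proof of this expansion.

The translations in $G$ form a lattice $\Gamma$ (see Section~\ref{sec:images}). Put $T=\R^n/\Gamma$ and $\Gamma^*=\{q:q\cdot\Gamma\subset2\pi\Z\}$, and define the lattice point discrepancy
\[
P(\lambda)=|T|^{-1}\#\{q\in\Gamma^*:|q|\le\lambda\}-K(0)\lambda^n .
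\]
Landau's classical bound, whose short proof is recalled in Appendix~\ref{sec:lattice}, is
\begin{equation}\label{eq:landau}
P(\lambda)=\OO\bigl(\lambda^{n-1-\frac{n-1}{n+1}}\bigr).
\end{equation}

\begin{theorem}[Exchange energy]\label{thm:exchange}
Let $\Omega$ be as in \textup{(R)} or \textup{(P)}, let $0<s<n$, and let
\begin{equation}\label{eq:b}
0<b<\min\{s,1\},\qquad b\le\tfrac{n-1}2 .
\end{equation}
Then, with a constant $\kappa>0$ that depends only on $n$ and $s$,
\begin{equation}\label{eq:main}
\mathcal E(\lambda)=\kappa|\Omega|\lambda^sP(\lambda)+\OO(\lambda^{n-1+s-b}).
\end{equation}
In particular, for every $\epsilon>0$,
\begin{equation}\label{eq:remainder}
\mathcal E(\lambda)=\OO\bigl(\lambda^{n-1+\epsilon}+\lambda^{n-1+s-\frac{n-1}{n+1}}\bigr).
\end{equation}
\end{theorem}

Thus $\mathcal E(\lambda)=o(\lambda^{n-1+s})$ for every $0<s<n$. In \cite[Theorem 1.1]{CC} it is assumed that $s>\frac{n-1}2-\frac{n-1}{n+1}$, and the remainder is stated in the form
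\begin{equation}\label{eq:stated}
\mathcal E(\lambda)=\OO(\lambda^{r(n,s)+\epsilon})\quad\text{for all }\epsilon>0,
\end{equation}
where $r(2,s)=\max\{s,\frac76,1+\frac s6\}$ and $r(n,s)=\max\{n-2+s,\frac{3n-2}2-\frac{n-1}{n+1}\}$ for $n\ge3$. Formula \eqref{eq:main} reduces this statement to one about lattice points.

\begin{corollary}[The exponent $r(n,s)$]\label{cor:stated}
For each $\Omega$ and $s$, the bound \eqref{eq:stated} holds if and only if $P(\lambda)=\OO(\lambda^{r(n,s)-s+\epsilon})$ for all $\epsilon>0$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item It holds for $n=2$ and $s\le\frac12$, for $n\in\{3,4\}$ and $s\le\frac n2$, and for $n\ge5$ and all $s$.
\item It fails for every $\Omega$ when $n=2$ and $s>\frac23$.
\item For a cube in $\R^3$ and $s\ge2$, it is equivalent to the conjectured bound $\OO(\lambda^{1+\epsilon})$ in the Gauss sphere problem.
\end{enumerate}
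\end{corollary}

\begin{remark*}[Comparison with the original statement]
By (ii), no proof can give \eqref{eq:stated} in its whole stated range. The slip occurs at the end of \cite[Section 4.2]{CC}. An error of order $\lambda^{n-1-\frac{n-1}{n+1}+\max\{\frac{n-1}2,s\}}$ is obtained there, and the next display keeps only the first entry of the maximum. Once $s$ is restored, \eqref{eq:remainder} implies the result of that argument for all $n$ and $s$.

For $n=2$, $\frac12<s\le\frac23$ and for $n\in\{3,4\}$, $s>\frac n2$, we prove \eqref{eq:main}, \eqref{eq:remainder} and the equivalence, but not \eqref{eq:stated} itself. Known improvements of \eqref{eq:landau} settle parts of these ranges \cite{IKKN}, while the sphere problem remains open \cite{BK}. For $n=4$, the bound $P=\OO(\lambda^2\log\lambda)$ quoted in \cite[Section 3.3]{Mao} would give every $s$; we do not rely on it.
\end{remark*}

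The second main result of \cite{CC} follows from the same lemmas and needs no change. Let $F_j$ be the faces of $\Omega$ and $\nu_j$ their inward unit normals. Put
\[
\rho(y)=2\lambda^{-n}S_\lambda(y,y),\qquad u_0=(2K(0),0),\qquad u_1(t,\nu)=\bigl(2K(2t\nu),4\nabla K(2t\nu)\bigr).
\]

\begin{theorem}[Semi-local functionals]\label{thm:semilocal}
In case \textup{(R)}, let $f\in C^1((0,\infty)\times\R^n)\cap L^\infty_{\mathrm{loc}}([0,\infty)\times\R^n)$. Then
\begin{multline*}
\lambda^n\int_\Omega f(\rho,\lambda^{-1}\nabla\rho)\dd y=f(u_0)\lambda^n|\Omega|\\
+\lambda^{n-1}\sum_j|F_j|\int_0^\infty\bigl[f(u_0+\eta u_1(t,\nu_j))-f(u_0)\bigr]\dd t+o(\lambda^{n-1}).
\end{multline*}
\end{theorem}

\textit{Proof strategy.} The proof in \cite{CC} constructs the wave kernel, derives $L^\infty$ and $L^2$ asymptotics of $S_\lambda$, and interpolates between them. It then expands the square of a sum over images and treats the pairs of images case by case. We replace these steps by two observations.

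First, a partition of unity writes $S_\lambda$ exactly as a finite sum of images of $K+D$, where $\widehat D$ is bounded and concentrated within distance $1/\lambda$ of the unit sphere. The estimates we need on $D$ then follow by integration in polar coordinates. No cancellation in an exponential sum is used for \eqref{eq:main}.

Second, we fix $y$ and compare the entire sum of images of $K$ with the kernel of the nearest half-space. One pointwise inequality controls all edges and corners, and one integral gives $c_{FS}+c_{BL}$.

The outside inputs to Theorem~\ref{thm:exchange} are Bieberbach's theorem, Poisson summation, the decay of $K$, and the Fourier transform of $|z|^{-s}$. Deeper lattice point results enter only in Corollary~\ref{cor:stated}.

\textit{Related works.} The leading term of $E_x$ was established by Friesecke \cite{Fr} for boxes and by Schmidt \cite{Sch} for general domains. Carvalho Corso and Friesecke \cite{CF} obtained the surface term for the Coulomb interaction in a three-dimensional box, using exponential sums. We know of no proof other than \cite{CC} for the present class of domains. The approximation of $S_\lambda$ by finitely many images of $K$ comes from \cite{Fr,CF,CC}.

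Our tools are classical. The description of the eigenfunctions in Lemma~\ref{lem:images} goes back to B\'erard \cite{Be}. The partition of unity is Lighthill's ``unitary function'' \cite{Li}, used as a smooth form of Gauss's device of attaching a cell to each lattice point. Lemma~\ref{lem:D}(i) is a form of the trace inequality for the sphere; compare \cite{AH}. Comparison with the nearest half-space is familiar from heat trace asymptotics \cite{Kac}. Isolating a shell effect by linearizing about a smooth density matrix is an idea of Strutinsky \cite{St}.

\textit{Structure of the paper.} Section~\ref{sec:images} transfers the problem to a torus, and Section~\ref{sec:spectral} introduces and estimates $D$. Both theorems are proved in Section~\ref{sec:functionals}. Appendix~\ref{sec:lattice} contains the proofs of \eqref{eq:landau} and Corollary~\ref{cor:stated}.

\subsection*{Notation}
We write $\jp z=1+|z|$, $p=\frac{n+1}2$ and $\widehat f(k)=\int f(z)e^{-ik\cdot z}\dd z$. The ball of radius $\mu$ about $0$ is $B_\mu$, and $\chi_A$ is the indicator of $A$. We assume $\lambda\ge2$. Constants implied by $\lesssim$ and $\OO$ may depend on $\Omega$, on $f$ and on fixed exponents, but not on $\lambda$ or on variable points. We use the standard bound (see \cite{He})
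\[
|K(z)|+|\nabla K(z)|\lesssim\jp z^{-p}.
\]

\section{Method of images on symmetric polytopes}\label{sec:images}

The polytopes $g\Omega$ are disjoint and congruent, so only finitely many of them meet a given bounded set. In case (R), fix $y\in\Omega$. If a point lies strictly on the outer side of the hyperplane of a face, reflection in that hyperplane brings it closer to $y$. Hence
\begin{equation}\label{eq:fold}
\text{in each $G$-orbit, any point closest to $y$ lies in $\overline\Omega$.}
\end{equation}
Thus the sets $g\overline\Omega$ tile $\R^n$, as they also do in case (P). Bieberbach's theorem \cite{Bi} states that the translations in a discrete cocompact group of isometries of $\R^n$ form a lattice of rank $n$, which is a normal subgroup of finite index. This is our lattice $\Gamma$.

For Dirichlet conditions let $\eta_g$ be the determinant of the linear part of $g$. Otherwise let $\eta_g=1$.

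\begin{lemma}[Reduction to the torus]\label{lem:images}
Let $Q(z)=|T|^{-1}\sum_{q\in\Gamma^*,\,|q|\le\lambda}e^{iq\cdot z}$. Then
\[
S_\lambda(x,y)=\sum_{g\in G/\Gamma}\eta_g\,Q(x-gy),\qquad x,y\in\Omega .
\]
\end{lemma}

\begin{proof}
Consider the functions $u\in L^2(T)$ with $u\circ g=\eta_gu$ for all $g\in G$. Restriction to $\Omega$ identifies this space with $L^2(\Omega)$, up to a constant factor in the norm. Since $G$ commutes with the Laplacian, the space has an orthogonal basis of eigenfunctions of $T$. These are smooth, and in case (R) they are odd (Dirichlet) or even (Neumann) across every face. So they satisfy the boundary conditions, and we may take their normalized restrictions as the $e_j$. Now
\[
\sum_{g\in G/\Gamma}\eta_g\int_\Omega Q(x-gy)e_j(y)\dd y=\int_TQ(x-y)e_j(y)\dd y ,
\]
which equals $e_j(x)$ if $\lambda_j\le\lambda$ and $0$ otherwise.
\end{proof}

\section{Decomposition of the spectral function}\label{sec:spectral}

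\begin{lemma}[Finite image formula]\label{lem:finite}
There are a finite set $G_0\subset G$, independent of $\lambda$, and real functions $D=D_\lambda$ such that
\begin{equation}\label{eq:finite}
\lambda^{-n}S_\lambda(x,y)=\sum_{g\in G_0}\eta_g\,(K+D)\bigl(\lambda(x-gy)\bigr),\qquad x,y\in\Omega .
\end{equation}
They satisfy $D(0)=\lambda^{-n}P(\lambda)$, $D(\lambda v)=-K(\lambda v)$ for $v\in\Gamma\setminus\{0\}$, and
\begin{equation}\label{eq:shell}
|\widehat D(k)|\lesssim_N\bigl(1+\lambda\bigl||k|-1\bigr|\bigr)^{-N}\quad\text{for every }N.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(\R^n)$ with $\sum_{v\in\Gamma}\psi(\cdot+v)=1$ and $\psi=0$ on $\Gamma\setminus\{0\}$, so that $\psi(0)=1$. For instance, take a nonnegative test function that is positive on the closed Voronoi cell of $0$ and vanishes on $\Gamma\setminus\{0\}$, and divide it by its periodization. Define $D$ by
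\[
(K+D)(\lambda z)=\lambda^{-n}\psi(z)Q(z).
\]
This gives the stated values on $\lambda\Gamma$. Inserting $Q=\sum_v(\psi Q)(\cdot+v)$ in Lemma~\ref{lem:images} gives \eqref{eq:finite}, for any $G_0$ containing the finitely many $g$ such that $\Omega-g\Omega$ meets the support of $\psi$.

By the definition of $D$ and by Poisson summation, respectively,
\[
\chi_{B_1}(k)+\widehat D(k)=\frac1{|T|}\sum_{q\in\Gamma^*,\,|q|\le\lambda}\widehat\psi(\lambda k-q),
\qquad 1=\frac1{|T|}\sum_{q\in\Gamma^*}\widehat\psi(\lambda k-q).
\]
So $\pm|T|\widehat D(k)$ is the sum of $\widehat\psi(\lambda k-q)$ over the points $q$ that are separated from $\lambda k$ by the sphere of radius $\lambda$. These satisfy $|\lambda k-q|\ge\lambda||k|-1|$, and \eqref{eq:shell} follows from the rapid decay of $\widehat\psi$.
\end{proof}

We take $G_0$ to contain $\id$ and, in case (R), all reflections in faces. We will use \eqref{eq:shell} in polar coordinates, in the form
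\begin{equation}\label{eq:polar}
\int_0^\infty|\tau-1|^\alpha\,\tau^\beta\sup_{|k|=\tau}|\widehat D(k)|\dd\tau\lesssim\lambda^{-1-\alpha}\qquad(\alpha,\beta\ge0).
\end{equation}
Recall also the Fourier transform of the Riesz kernel \cite[Sections 5.9--5.10]{LL}. For $0<a<n$ there is $\gamma_a>0$ such that, if $\widehat{f_1}$ and $\widehat{f_2}$ are bounded and rapidly decreasing,
\begin{equation}\label{eq:riesz}
\int\frac{f_1(z)\overline{f_2(z)}}{|z|^a}\dd z=\gamma_a\iint\frac{\widehat{f_1}(k)\overline{\widehat{f_2}(k')}}{|k-k'|^{n-a}}\dd k\dd k' .
\end{equation}

\begin{lemma}[Estimates on $D$]\label{lem:D}
Let $b$ satisfy \eqref{eq:b}. There is $\kappa=\kappa(n,s)>0$ such that, uniformly in $w\in\R^n$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\int D(z+w)^2\jp z^{b-1}|z|^{-s}\dd z\lesssim\lambda^{-2}$;
\item $\displaystyle2\int K(z)D(z+w)|z|^{-s}\dd z=\kappa D(w)+\OO(\lambda^{-1-b})$;
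\item $\displaystyle\int_\Omega D(\lambda(y-gy))\dd y=\OO(\lambda^{-1-b})$ for $g\in G_0\setminus\{\id\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $a\in(1,n)$ with $s\le a\le s+1-b$. Then $\jp z^{b-1}|z|^{-s}\le|z|^{-a}$. By \eqref{eq:riesz}, the integral is at most
\[
\gamma_a\iint|\widehat D(k)|\,|\widehat D(k')|\,|k-k'|^{a-n}\dd k'\dd k .
\]
Since $a>1$, the integral of $|k-k'|^{a-n}$ over the sphere $|k'|=\tau$ is $\OO(\tau^{a-1})$, uniformly in $k$. Now apply \eqref{eq:polar} in $k'$ and then in $k$.

(ii) By \eqref{eq:riesz}, the left side equals
\[
2\gamma_s\int m(k)\widehat D(k)e^{ik\cdot w}\dd k,\qquad m(k)=\int_{B_1}|k-k'|^{s-n}\dd k' .
\]
The function $m$ is radial and positive. It is uniformly H\"older continuous of order $b$, because $|X^{s-n}-Y^{s-n}|\lesssim|X-Y|^b(X^{s-b-n}+Y^{s-b-n})$ for $X,Y>0$, and $s-b>0$. By \eqref{eq:polar} with $\alpha=b$, replacing $m$ by its value $m_1$ on the unit sphere costs $\OO(\lambda^{-1-b})$. Fourier inversion gives (ii) with $\kappa=2(2\pi)^n\gamma_sm_1$.

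(iii) If $g$ is a translation, the integrand equals $-K(\lambda v)$ for some $v\in\Gamma\setminus\{0\}$. This is $\OO(\lambda^{-p})$, and $p\ge1+b$. Otherwise let $A$ be the linear part of $g$, and choose a unit vector $e$ with $e'=e-Ae\ne0$. Integrating first along the chords of $\Omega$ parallel to $e$, we get
\begin{equation}\label{eq:chord}
\Bigl|\int_\Omega e^{i\lambda k\cdot(y-gy)}\dd y\Bigr|\lesssim\min\{1,|\lambda k\cdot e'|^{-1}\}.
\end{equation}
The integral in (iii) is therefore bounded by a constant times $\lambda^{-b}\int|\widehat D(k)|\,|k\cdot e'|^{-b}\dd k$. As $b<1$, the function $|k\cdot e'|^{-b}$ is integrable on the unit sphere, and \eqref{eq:polar} applies.
\end{proof}

\section{Asymptotics of the two functionals}\label{sec:functionals}

Let $2\ell$ be the length of a shortest nonzero vector of $\Gamma$. For almost every $y\in\Omega$, exactly one of the face hyperplanes is nearest to $y$. Denote its distance from $y$ by $d_1(y)$, its inward unit normal by $\nu=\nu(y)$, and the reflection in it by $\sigma=\sigma(y)$. Let $d_2(y)$ be the minimum of $\ell$ and the distances from $y$ to the other face hyperplanes.

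\begin{lemma}[Distance to the images]\label{lem:distance}
Let $x,y\in\Omega$ and $g\in G\setminus\{\id\}$. Then $|x-gy|\ge d_1(y)$. If also $g\ne\sigma$ and $|x-y|\le\ell$, then $|x-gy|\ge\max\{|x-y|,d_2(y)\}$.
\end{lemma}

\begin{proof}
We have $|x-gy|=|g^{-1}x-y|$ and $g^{-1}x\notin\overline\Omega$, which gives the first claim. In case (P), the second follows from $|x-gy|\ge2\ell-|x-y|\ge\ell$. In case (R), \eqref{eq:fold} gives $|g^{-1}x-y|\ge|x-y|$. The open ball of radius $d_2(y)$ about $y$ meets at most one face hyperplane, and $\sigma$ maps the part beyond that hyperplane back into the ball. So the ball lies in $\overline\Omega\cup\sigma\overline\Omega$, which does not contain $g^{-1}x$.
\end{proof}

\begin{lemma}[Boundary layer]\label{lem:layer}
We have $|\{d_1<h\}|\lesssim h$ and $|\{d_2<h\}|\lesssim h^2$. Hence $d_1^{-b}$ and $d_2^{-1-b}$ are integrable on $\Omega$ for $0<b<1$. For such $b$, if $|\phi(t,\nu)|\lesssim\jp t^{-1-b}$, then
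\[
\int_\Omega\phi(\lambda d_1(y),\nu(y))\dd y=\frac1\lambda\sum_j|F_j|\int_0^\infty\phi(t,\nu_j)\dd t+\OO(\lambda^{-1-b}).
\]
\end{lemma}

\begin{proof}
For small $h$, the two sets are covered by finitely many slabs of width $h$, and by finitely many intersections of two nonparallel such slabs, respectively. This gives the volume bounds.

Let $a_j(h)$ be the area of $\{d_1=h,\ \nu=\nu_j\}$. The projection of this set onto the hyperplane of $F_j$ is obtained from $F_j$ by shifting each defining linear inequality by $\OO(h)$. So $|a_j(h)-|F_j||\lesssim\min\{h,1\}$. The integral equals $\sum_j\int_0^\infty\phi(\lambda h,\nu_j)a_j(h)\dd h$, and replacing $a_j(h)$ by $|F_j|$ costs at most a constant times $\int_0^\infty(\lambda h)^{-1-b}\min\{h,1\}\dd h\lesssim\lambda^{-1-b}$.
\end{proof}

For $y\in\Omega$ we abbreviate $t=\lambda d_1(y)$, $t'=\lambda d_2(y)$ and $w_g=\lambda(y-gy)$. Note that $w_\sigma=2t\nu$.

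\subsection{Proof of Theorem \ref{thm:exchange}}

Substituting $x=y+z/\lambda$ and using \eqref{eq:finite}, we have
\[
\lambda^{-n-s}E_x(\lambda)=\int_\Omega\int_{\lambda(\Omega-y)}\Bigl(\sum_{g\in G_0}\eta_g(K+D)(z+w_g)\Bigr)^2\frac{\dd z}{|z|^s}\dd y .
\]
We must evaluate this up to $\OO(\lambda^{-1-b})$.

First we discard the region $|z|>\ell\lambda$. There $|z+w_g|\gtrsim t$ for every $g$, by Lemma~\ref{lem:distance} and because $t\lesssim\lambda$. We have $\int_{|z|\gtrsim t}K^2\lesssim\jp t^{-1}$, and $\int D^2\lesssim\lambda^{-1}$ by Plancherel's theorem and \eqref{eq:shell}. So this region contributes at most a constant times
\[
\lambda^{-s}\int_\Omega\bigl(\jp t^{-1}+\lambda^{-1}\bigr)\dd y\lesssim\lambda^{-1-s}\log\lambda\lesssim\lambda^{-1-b}.
\]

For fixed $y$, let $\chi$ be the indicator of the remaining region $\lambda(\Omega-y)\cap B_{\ell\lambda}$, and put
\[
M=\chi\sum_{g\in G_0}\eta_gK(\cdot+w_g),\qquad R=\sum_{g\in G_0}\eta_gD(\cdot+w_g).
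\]
In terms of the norm and inner product of $L^2(\R^n,|z|^{-s}\dd z)$, the inner integral is now
\begin{equation}\label{eq:four}
\norm{M+\chi R}^2=\norm M^2+2(K,R)+2(M-K,R)+\norm{\chi R}^2 .
\end{equation}
We integrate these four terms over $y$.

\medskip
\textit{The first term.} Define the half-space kernel by
\[
H(z)=K(z)+\eta K(z+2t\nu)\quad\text{if }z\cdot\nu>-t,\qquad H(z)=0\quad\text{otherwise.}
\]
We claim that
\begin{equation}\label{eq:compare}
|H(z)-K(z)|\lesssim(\jp z+t)^{-p},\qquad|M(z)-H(z)|\lesssim(\jp z+t')^{-p}.
\end{equation}
The first bound holds because $|z+2t\nu|\ge\max\{|z|,t\}$ inside the half-space, while $|z|\ge t$ outside it. It implies $|H|\lesssim\jp z^{-p}$. Where $\chi=1$, the difference $M-H$ consists of the terms with $g\notin\{\id,\sigma\}$, and for these $|z+w_g|\ge\max\{|z|,t'\}$ by Lemma~\ref{lem:distance}. Where $\chi=0$ and $H\ne0$, either $|z|\ge\ell\lambda$ or $y+z/\lambda$ has reached another face hyperplane. In both cases $|z|\ge t'$. This proves the second bound.

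In particular, $K$, $H$ and $M$ are all $\OO(\jp z^{-p})$. Since $1+b\le p$ and $b<s<n$,
\begin{equation}\label{eq:integrable}
\jp z^{-p}(\jp z+t)^{-p}\le\jp t^{-1-b}\jp z^{b-n},\qquad\int\jp z^{b-n}|z|^{-s}\dd z<\infty .
\end{equation}
Factoring the differences of squares, we obtain
\[
\norm M^2-\norm H^2=\OO(\jp{t'}^{-1-b}),\qquad\phi(t)\coloneqq\norm H^2-\norm K^2=\OO(\jp t^{-1-b}).
\]
Here $\norm K^2=c_{x,1}$, and $\phi$ does not depend on $\nu$ because $K$ is radial. Take $\nu=(0,\dots,0,1)$ and integrate over $t$ first, as \eqref{eq:integrable} permits. The range $0<t\le-z_n$, where $H=0$, contributes $-\int K(z)^2\max\{-z_n,0\}|z|^{-s}\dd z=c_{FS}$. In the remaining range, $w=z_n+2t$ runs over $(|z_n|,\infty)$, and the contribution is $c_{BL}$. Thus $\int_0^\infty\phi=c_{FS}+c_{BL}$, and Lemma~\ref{lem:layer} gives
\[
\int_\Omega\norm M^2\dd y=c_{x,1}|\Omega|+\lambda^{-1}(c_{FS}+c_{BL})|\partial\Omega|+\OO(\lambda^{-1-b}).
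\]

\textit{The second term.} By Lemma~\ref{lem:D}(ii) and (iii),
\[
\int_\Omega2(K,R)\dd y=\kappa|\Omega|D(0)+\OO(\lambda^{-1-b})=\kappa|\Omega|\lambda^{-n}P(\lambda)+\OO(\lambda^{-1-b}).
\]

\textit{The last two terms.} On the support of $\chi$ we have $\jp z\lesssim\lambda$, so Lemma~\ref{lem:D}(i) gives $\norm{\chi R}^2\lesssim\lambda^{1-b}\lambda^{-2}$. The same lemma and the Cauchy--Schwarz inequality give
\[
|(M-K,R)|\lesssim\lambda^{-1}\norm{\jp z^{\frac{1-b}2}(M-K)}\lesssim\lambda^{-1}\bigl(\jp t^{-b}+\jp{t'}^{-b}\bigr).
\]
The last step uses \eqref{eq:compare}, the inequality $\jp z^{1-b}(\jp z+t)^{-2p}\le\jp t^{-2b}\jp z^{b-n}$, and the integral in \eqref{eq:integrable}. By Lemma~\ref{lem:layer}, both terms integrate to $\OO(\lambda^{-1-b})$.

\medskip
Adding the four terms of \eqref{eq:four} and multiplying by $\lambda^{n+s}$ proves \eqref{eq:main}. To deduce \eqref{eq:remainder}, insert \eqref{eq:landau}. Take $b=\frac{n-1}{n+1}$ if $s>\frac{n-1}{n+1}$, and $b$ close to $s$ otherwise.\qed

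\subsection{Proof of Theorem \ref{thm:semilocal}}

Put $u=(\rho,\lambda^{-1}\nabla\rho)$ and $\tilde u=u_0+\eta u_1(t,\nu)$. By \eqref{eq:finite}, $\rho=2\sum_{g\in G_0}\eta_g(K+D)(w_g)$, so $u$ is bounded uniformly in $\lambda$. We claim that
\begin{equation}\label{eq:L1}
\int_\Omega|u-\tilde u|\dd y=o(\lambda^{-1}).
\end{equation}
The $K$-terms with $g\in\{\id,\sigma\}$ give exactly $\tilde u$. The other $K$-terms give $\OO(\jp{t'}^{-p})$ by Lemma~\ref{lem:distance}, and this has integral $\OO(\lambda^{-3/2})$. If $g$ is the identity or a translation, $D(w_g)$ is constant in $y$, and it is $o(\lambda^{-1})$ by Lemma~\ref{lem:finite} and \eqref{eq:landau}. For any other $g$, \eqref{eq:chord} and \eqref{eq:polar} give
\[
\int_\Omega\bigl(D^2+|\nabla D|^2\bigr)(w_g)\dd y\lesssim\iint\frac{\jp k\jp{k'}\,|\widehat D(k)\widehat D(k')|}{|\lambda(k-k')\cdot e'|^{1/4}}\dd k'\dd k\lesssim\lambda^{-9/4},
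\]
because the integral of $|a-\omega\cdot e'|^{-1/4}$ over $|\omega|=1$ is bounded uniformly in $a\in\R$. This proves \eqref{eq:L1}.

For large $\lambda$, $\rho$ is a nonzero nonnegative trigonometric polynomial, so it is positive almost everywhere. Fix $\delta>0$. Since $|K(z)|<K(0)$ for $z\ne0$ and $K$ vanishes at infinity, $u_0$ and the values of $\tilde u$ for $t\ge\delta$ lie in a compact subset of $(0,\infty)\times\R^n$. The function $f$ is Lipschitz near that set and bounded on bounded subsets of $(0,\infty)\times\R^n$. Hence, for $t\ge\delta$,
\[
|f(u)-f(\tilde u)|\le C_\delta|u-\tilde u|,\qquad|f(\tilde u)-f(u_0)|\le C_\delta\jp t^{-p}.
\]
The set where $t<\delta$ has measure $\OO(\delta/\lambda)$. Letting $\lambda\to\infty$ and then $\delta\to0$, we get $\int_\Omega|f(u)-f(\tilde u)|\dd y=o(\lambda^{-1})$. Finally, apply Lemma~\ref{lem:layer} with $b=\frac12$ to $\phi=f(u_0+\eta u_1)-f(u_0)$.\qed

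\appendix
\section{Lattice points in ellipsoids}\label{sec:lattice}

\begin{proof}[Proof of \eqref{eq:landau}]
This is the usual smoothing argument; see \cite{IKKN} for the history of the bound. Let $\varphi\ge0$ be smooth and supported in $B_1$, with integral $1$. Put $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$ for $0<\delta\le1$. For $\mu\ge1$, Poisson summation and the decay of $K$ give
\[
\frac1{|T|}\sum_{q\in\Gamma^*}(\chi_{B_\mu}*\varphi_\delta)(q)=\mu^n\sum_{v\in\Gamma}K(\mu v)\widehat\varphi(\delta v)=K(0)\mu^n+\OO\bigl((\mu/\delta)^{\frac{n-1}2}\bigr).
\]
The number $K(0)\lambda^n+P(\lambda)$ lies between the values of the left side at $\mu=\lambda\pm\delta$. So $|P(\lambda)|\lesssim\delta\lambda^{n-1}+(\lambda/\delta)^{(n-1)/2}$, and we take $\delta=\lambda^{-(n-1)/(n+1)}$.
\end{proof}

The corollary uses two further published results. Both hold for every lattice of the dimension indicated.
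\begin{enumerate}[label=(\alph*)]
\item For $n\ge5$, $P(\lambda)=\OO(\lambda^{n-2})$ (G\"otze \cite{Go}).
\item For $n=2$, $\limsup_{\lambda\to\infty}|P(\lambda)|\,\lambda^{-1/2}(\log\lambda)^{-1/4}>0$. This is due to Hardy \cite{Ha} for $\Z^2$, and Nowak's theorem \cite{No} covers all ellipses; see also \cite[Sections 1.2 and 3.1]{IKKN}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:stated}]
Suppose first that $n=2$ and $s>\frac23$. Then $r(2,s)<s+\frac12$. With $b=\frac12$, formula \eqref{eq:main} reads
\[
\lambda^{-s}\mathcal E(\lambda)=\kappa|\Omega|P(\lambda)+\OO(\lambda^{1/2}).
\]
By (b), neither $P(\lambda)$ nor $\lambda^{-s}\mathcal E(\lambda)$ is $\OO(\lambda^{1/2})$. So both sides of the equivalence are false, and (ii) holds.

In the other cases, the infimum of $n-1+s-b$ under \eqref{eq:b} is at most $r(n,s)$. Indeed, it equals $\max\{1,s+\frac12\}\le\frac76$ for $n=2$, and $\max\{n-1,n-2+s\}$ for $n\ge3$. The equivalence then follows from \eqref{eq:main}, since $\kappa>0$. Statement (i) follows from \eqref{eq:landau} when $n=2$, $s\le\frac12$ or $n\ge3$, $s\le\frac n2$, and from (a) in the remaining cases with $n\ge5$. For (iii), note that $\Gamma^*$ is a cubic lattice and that $r(3,s)-s=1$ for $s\ge2$.
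\end{proof}

\end{document}
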